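# Well-posedness in the energy space for two-dimensional inhomogeneous nematic liquid crystal flow with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the density-dependent simplified Ericksen–Leslie system in the plane. For every nonzero bounded density $\rho_0\ge0$ and all data of finite energy $E_0$, we construct a global weak solution that is strong except at no more than $E_0/4\pi$ positive times. No geometric or smallness condition is imposed. The solution is unique in this class if the density has finite mass, or if its mass in balls of some fixed radius is bounded below. There are no singular times if $d_{0,3}\ge-\delta$, where $\delta>0$ depends only on a bound for the energy.

## 1. Introduction

We consider on $\mathbb R^2$ the system
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla P=\operatorname{div}S,\qquad \operatorname{div}u=0,\qquad \dot d=\tau. \tag{1.1}
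$$
Here $d$ takes values in $S^2\subset\mathbb R^3$, $\dot f=D_tf=\partial_tf+u\cdot\nabla f$, $(\nabla f)_{ij}=\partial_jf^i$, and
$$
M=\nabla d^T\nabla d,\qquad S=\nabla u-M,\qquad \tau=\tau(d)=\Delta d+|\nabla d|^2d .
$$
We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm and $\|\cdot\|=\|\cdot\|_2$. The energy and the dissipation are
$$
E=\tfrac12\|\sqrt\rho u\|^2+\tfrac12\|\nabla d\|^2,\qquad D=\|\nabla u\|^2+\|\tau\|^2 .
$$

### Previous results

J. Li [15] assumed the angle condition $d_{0,3}\ge\varepsilon_0>0$ of Lei–Li–Zhang [13]. He obtained unique global strong solutions when $\inf\rho_0>0$, $\nabla\rho_0\in L^2$ and $u_0,\nabla d_0\in H^2$. For finite-energy data with $\rho_0-\tilde\rho\in L^q$, $\tilde\rho>0$, he obtained global weak solutions, without uniqueness. He noted that existence for arbitrary data was unknown.

Liu–Zhang [20] and Liu–Liu–Tan–Zhong [19] allowed vacuum in the strong theory, for Sobolev densities and under the angle condition. Small data were treated in [5, 16]. Recently Lei–Wang [12] obtained large strong solutions for planar directors ($d_3\equiv0$), with Sobolev densities and $\nabla u_0,\nabla^2d_0\in L^2$.

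For constant density, weak solutions with finitely many singular times are due to Lin–Lin–Wang [17] and Hong [11], following Struwe [25]. Their uniqueness is due to Lin–Wang [18]. The closed hemisphere is also treated in [17].

When $d$ is constant, (1.1) is the inhomogeneous Navier–Stokes system. There, uniqueness with vacuum is known for $H^1$ velocities under suitable assumptions [4, 8]. For $L^2$ velocities it is known when $\inf\rho_0>0$ (Hao–Shao–Wei–Zhang [9]). Violini [26] proved it among immediately strong solutions when $\rho_0$ is the indicator function of a bounded Lipschitz domain.

### Definitions

Let $C^\infty_{c,\sigma}$ denote the divergence-free test fields, and let $\mathcal H_\rho$ be their closure in $L^2(\rho\,dx)$. By Lemma 2.1, $\mathcal H_\rho$ contains every divergence-free $u\in L^2_{\rm loc}$ with $\sqrt\rho u\in L^2$. A **state** is a triple $(\rho,u,d)$ with
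$$
0\le\rho\in L^\infty,\quad \rho\not\equiv0,\qquad u\in\mathcal H_\rho,\qquad |d|=1,\quad\nabla d\in L^2 .
$$

A **weak solution** on an interval starting at $0$ is a family of states, defined for every $t$, with bounded density and energy and with the following two properties. First, for a.e. $t$ the velocity is given by a divergence-free field $u$, locally square integrable in space-time, with $\nabla u\in L^2_{{\rm loc},t}L^2_x$. Second, for all $t$, $\phi\in C_c^\infty$ and $\varphi\in C^\infty_{c,\sigma}$,
$$
\begin{gathered}
\Big[\int\rho\phi\Big]_0^t=\int_0^t\!\!\int\rho u\cdot\nabla\phi,\qquad
\Big[\int\rho u\cdot\varphi\Big]_0^t=\int_0^t\!\!\int(\rho u\otimes u-S):\nabla\varphi,\\
\Big[\int d\phi\Big]_0^t=\int_0^t\!\!\int\big((|\nabla d|^2d-u\cdot\nabla d)\phi-\nabla d\,\nabla\phi\big).
\end{gathered}\tag{1.2}
$$

Put
$$
A=\|\nabla u\|^2+\|\nabla^2d\|^2,\qquad Q^2=A^2+\|\sqrt\rho\dot u\|^2+\|\nabla^2u\|^2+\|\nabla P\|^2+\|\nabla^3d\|^2 .
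$$
A weak solution is **strong** on an open set $I$ of times if $\partial_tu\in L^2_{\rm loc}(I\times\mathbb R^2)$, the momentum equation holds a.e. with some pressure, $Q\in L^\infty_{\rm loc}(I)$, and $\|\nabla\dot u\|\in L^2_{\rm loc}(I)$. It is **regular on $[a,b]$** if it is strong on $(a,b)$ and
$$
N_{a,b}:=\operatorname*{ess\,sup}_{a<t<b}\,(t-a)^2Q^2+\int_a^b\big(A+(t-a)Q^2+(t-a)^2\|\nabla\dot u\|^2\big)dt<\infty .
$$

A **Struwe solution** is a weak solution on $[0,\infty)$ that is strong outside a finite set $\Sigma\ni0$ and whose energy is right-continuous at the points of $\Sigma$. No rate of blow-up near $\Sigma$ is assumed.

For uniqueness we use a condition that restricts the density only at infinity:
$$
\rho_0\in L^1,\qquad\text{or}\qquad \inf_{x}\int_{B(x,R)}\rho_0>0\ \text{ for some }R. \tag{F}
$$
It holds for the densities in the Cauchy problems of [12, 15, 16, 19].

### Results

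**Theorem 1.** Let $(\rho_0,u_0,d_0)$ be any state, with energy $E_0$.

(a) There is a Struwe solution with this initial state, with $\Sigma=\{0=T_0<T_1<\dots<T_m\}$ and $m\le E_0/4\pi$. Setting $T_{m+1}=\infty$, it is regular on $[T_j,b]$ for $T_j<b<T_{j+1}$, and
$$
E(t)+\int_{T_j}^tD+4\pi\,\#\{i:T_j<T_i\le t\}\le E(T_j)\qquad(t\ge T_j). \tag{1.3}
$$

(b) If (F) holds, this is the only Struwe solution with this initial state. Moreover $E(t)+\int_{T_j}^tD=E(T_j)$ on $[T_j,T_{j+1})$, so the energy drops by at least $4\pi$ at each of $T_1,\dots,T_m$.

Recall that $\deg d=\frac1{4\pi}\int d\cdot(\partial_1d\times\partial_2d)$ is an integer whenever $\nabla d\in L^2$ [1].

**Theorem 2.** For every $E^*>0$ there is $\delta(E^*)>0$ with the following property. Let the initial state satisfy $E_0<E^*$, $\|\rho_0\|_\infty<\rho^*$, and one of the conditions

1. $d_{0,3}\ge-\delta(E^*)$ a.e.;
2. $\deg d_0=0$ and $E^*<8\pi$.

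Then Theorem 1(a) holds with $m=0$ and $N_{0,\infty}\le C(\rho^*,E^*)$. If in addition (F) holds, $\operatorname{div}u_0=0$ and $\nabla u_0,\nabla^2d_0\in L^2$, then
$$
\operatorname*{ess\,sup}_{t>0}\,(A+tQ^2)+\int_0^\infty\big(Q^2+t\|\nabla\dot u\|^2\big)dt<\infty. \tag{1.4}
$$

To my knowledge, the following are new.

- Theorem 1(a) removes the geometric condition altogether, for every bounded density. This settles the existence question noted in [15].
- Theorem 2 replaces $d_{0,3}\ge\varepsilon_0>0$ by a negative lower bound. It therefore includes the closed hemisphere and planar directors at every energy. It needs no regularity or positivity of the density, no weights and no compatibility condition.
- Theorem 1(b) gives uniqueness at the energy level with vacuum. This is new even for constant $d$, where it extends the uniqueness theorem of [26] from Lipschitz patches to all bounded densities satisfying (F).

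Singular times do occur. As observed in [13], a corotational harmonic map flow solves the system with $u=0$, because its elastic force is a gradient. Such flows can blow up [23]. We do not claim uniqueness among all weak solutions, or without (F).

The main new argument is in Section 5. The flow maps of two solutions need not be Lipschitz. We compare them in the Eulerian frame of one solution, using that the inverse of a $2\times2$ matrix of determinant one is linear in its entries. A corrector turns both pressure terms into Jacobians.

## 2. Tools

Fix a radial mollifier $\theta_r\ge0$ supported in $B(0,r)$. By *logarithmic cutoffs* we mean compactly supported functions $0\le\chi_n\le1$ with $\chi_n\to1$ pointwise and $\|\nabla\chi_n\|\to0$.

### Jacobians

For planar vector fields put
$$
J(f,g)=\operatorname{div}f\operatorname{div}g-\operatorname{tr}(\nabla f\nabla g)=\det\nabla(f^1,g^2)+\det\nabla(g^1,f^2).
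$$
Wente's inequality, in the form given by [2], states that for bounded $h$,
$$
\Big|\int hJ(f,g)\Big|\le C\|\nabla h\|\|\nabla f\|\|\nabla g\|. \tag{2.1}
$$
With $\mathcal R=\nabla\Delta^{-1}$, this and the Calderón–Zygmund inequality give
$$
\|\mathcal RJ(f,g)\|\le C\|\nabla f\|\|\nabla g\|,\qquad \|\nabla\mathcal Rq\|_p\le C_p\|q\|_p\quad(1<p<\infty). \tag{2.2}
$$
For $q=J(f,g)$ and $\nabla f,\nabla g,\nabla h\in L^2$, set $\langle h,q\rangle=-\int\nabla h\cdot\mathcal Rq$. If $h$ is bounded, logarithmic cutoffs show that $\langle h,q\rangle=\int hq$.

If $\det\nabla X=1$, then $J(f,g)\circ X=J(f\circ X,g\circ X)$. Applying this to the flow of $u$ gives $D_tJ(f,g)=J(\dot f,g)+J(f,\dot g)$.

Let $b=\mathcal RJ(f,g)$. Then $\operatorname{div}(\dot b-\nabla u\,b)=D_tJ(f,g)$, and $\dot b+\nabla u^Tb=\partial_tb+\nabla(u\cdot b)$ is curl-free. With $\mathbb P$ the Leray projection, it follows that
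$$
\dot b=\mathcal RD_tJ(f,g)+(I-\mathbb P)(\nabla u\,b)-\mathbb P(\nabla u^Tb).
$$
Hence
$$
\|\dot b\|\le C\big(\|\nabla\dot f\|\|\nabla g\|+\|\nabla f\|\|\nabla\dot g\|+\big\||\nabla u||b|\big\|\big). \tag{2.3}
$$
We use this only when, locally in time, $\nabla u\in L^2L^\infty$, $|u|\le C(1+|x|)$, $\nabla f,\nabla g\in L^\infty L^2$ and $\nabla\dot f,\nabla\dot g\in L^2L^2$. In that case no harmonic term is missing from the formula for $\dot b$. Indeed, after testing in time, the difference of its two sides is harmonic and equals $k_0+\operatorname{div}k_1$ with $k_0,\ k_1/(1+|x|)\in L^2$. It vanishes by the mean value property.

### Local mass and weak convergence

As in [8], testing the continuity equation with $\chi^2$ gives
$$
\big|\|\sqrt{\rho(t)}\chi\|-\|\sqrt{\rho_0}\chi\|\big|\le t\,(2\sup E)^{1/2}\|\nabla\chi\|_\infty .
$$
So $\int_{B(x,R)}\rho_0\ge c$ implies $\int_{B(x,R')}\rho(t)\ge c/4$ for $t\le T$, where $R'=R'(R,c,T,\sup E)$. Letting $\chi\to1$ shows that finite mass is conserved. Thus (F) persists in time. For each ball $B\supset B(x,R')$, Poincaré's inequality gives
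$$
\|f\|_{L^2(B)}\le C\big(\|\sqrt{\rho(t)}f\|_{L^2(B)}+\|\nabla f\|_{L^2(B)}\big),\qquad t\le T, \tag{2.4}
$$
where $C$ depends only on $c$, $\sup\rho$ and the radius of $B$.

We say that states with bounded densities and energies *converge weakly* if the three kinds of pairings on the left of (1.2) converge. The directors then converge in $L^2_{\rm loc}$. Weak solutions are weakly continuous in time. Both parts of $E$ are weakly lower semicontinuous; for the kinetic part this follows from
$$
\tfrac12\|\sqrt\rho u\|^2=\sup_{\varphi\in C^\infty_{c,\sigma}}\int\rho\big(u\cdot\varphi-\tfrac12|\varphi|^2\big),\qquad u\in\mathcal H_\rho .
$$

**Lemma 2.1.** Let $0\le\rho\in L^\infty$, and let $v\in L^2_{\rm loc}$ be divergence-free with $\sqrt\rho v\in L^2$.

(i) We have $v\in\mathcal H_\rho$.

(ii) If $\rho$ satisfies (F) and $\nabla v\in L^2$, there are $v_n\in C^\infty_{c,\sigma}$ with $\|\sqrt\rho(v_n-v)\|+\|\nabla(v_n-v)\|\to0$.

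*Proof.* Write $v=\nabla^\perp\psi$. By mollification, it suffices to find compactly supported divergence-free approximations.

(i) Let $\psi^k$ be the truncation of $\psi$ at the levels $\pm k$. Then $\nabla^\perp\psi^k\to v$ in $L^2(\rho\,dx)$. For fixed $k$ and logarithmic cutoffs $\chi_n$, we have $\nabla^\perp(\chi_n\psi^k)\to\nabla^\perp\psi^k$ in the same space.

(ii) Under the second alternative in (F), summing (2.4) over a lattice of balls gives $v\in H^1$, and the claim is standard.

Suppose $\rho\in L^1$. Let $\Omega_j=\{2^j<|x|<2^{j+1}\}$, and let $a_j,\psi_j$ be the means of $v,\psi$ on $\Omega_j$. Since $|a_{j+1}-a_j|\le C\|\nabla v\|_{L^2(\Omega_j\cup\Omega_{j+1})}$, we have $|a_j|\le C\sqrt j$ for $j\ge1$. The scaled Poincaré and Sobolev inequalities then give
$$
\|v\|_{L^2(\Omega_j)}+\|\psi-\psi_j\|_{L^\infty(\Omega_j)}\le C2^j\sqrt j .
$$
Take $\zeta_j=\zeta(2^{-j}\cdot)$, where $\zeta\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$. With all sums over $n\le j\le n^2$, set
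$$
\sigma_n=\sum\frac1j,\quad c_j=\frac1{j\sigma_n},\quad \chi_n=\sum c_j\zeta_j,\quad v_n=\sum c_j\nabla^\perp\big(\zeta_j(\psi-\psi_j)\big).
$$
The $\nabla\zeta_j$ are supported in different annuli. Hence
$$
\|v_n-\chi_nv\|_\infty^2+\|\nabla v_n-\chi_n\nabla v\|^2\le C\sum jc_j^2=C/\sigma_n\to0 .
$$
Since $\chi_n\to1$ boundedly and $\rho\in L^1$, the claim follows. ∎

### Bubbles

Since $\tau\perp d$, we have
$$
\|\nabla^2d\|^2=\|\tau\|^2+\|\nabla d\|_4^4,\qquad A=D+\|\nabla d\|_4^4. \tag{2.5}
$$
A nonconstant finite-energy harmonic map $\omega:\mathbb R^2\to S^2$ extends smoothly to the sphere [24], and is therefore a rational function of $z$ or $\bar z$. Its image is dense, and $\frac12\|\nabla\omega\|^2=4\pi|\deg\omega|\ge4\pi$. The next lemma uses the compactness idea of [13].

**Lemma 2.2.** (i) Let $d_n:\mathbb R^2\to S^2$ be nonconstant, with $\nabla d_n\in H^1$ and $\sup_n\|\nabla d_n\|<\infty$. Put $r_n=\|\nabla d_n\|_4^{-2}$ and suppose $r_n\|\tau(d_n)\|\to0$. Then, for suitable $x_n$, a subsequence of $d_n(x_n+r_n\cdot)$ converges in $H^1_{\rm loc}$ to a nonconstant finite-energy harmonic map.

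(ii) Let $\nabla d\in H^1$ and $\frac12\|\nabla d\|^2\le E^*$. If $d_3\ge-\frac12$, or if $\deg d=0$ and $E^*<8\pi$, then $\|\nabla d\|_4^4\le C(E^*)\|\tau(d)\|^2$.

*Proof.* (i) After rescaling, $\|\nabla d_n\|_4=1$ and $\tau(d_n)\to0$ in $L^2$. By (2.5), $\nabla d_n$ is bounded in $H^1$. Summing Ladyzhenskaya's inequality over unit squares $\square$ gives
$$
1\le C\sup_\square\|\nabla d_n\|^2_{L^2(\square)}\|\nabla d_n\|_{H^1}^2 .
$$
Translate a nearly maximizing square to the origin and apply Rellich's theorem.

(ii) Otherwise (i) produces a nonconstant harmonic limit $\omega$. In the first case $\omega_3\ge-\frac12$, which contradicts the density of its image.

In the second case, $j(d_n)=d_n\cdot(\partial_1d_n\times\partial_2d_n)$ has integral zero and $|j(d_n)|\le\frac12|\nabla d_n|^2$. Thus $E^*\ge2|\int_{B(0,R)}j(d_n)|$ for the rescaled maps. Letting $n\to\infty$ and then $R\to\infty$ gives $E^*\ge8\pi$, a contradiction. ∎

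## 3. Estimates for smooth solutions

We use the local theory of [15, Proposition 3.1]. Suppose $0<\inf\rho_0\le\sup\rho_0<\infty$, $\nabla\rho_0\in L^2$, $\operatorname{div}u_0=0$ and $u_0,\nabla d_0\in H^2$. Then there is a unique local strong solution, with $\nabla\rho\in L^\infty L^2$ and $u,\nabla d\in L^\infty H^2\cap L^2W^{2,q}$ for $2\le q<\infty$. Its existence time depends only on $\inf\rho_0$, $\sup\rho_0$ and $\|(u_0,\nabla d_0)\|_{H^2}$.

In this section $\rho_0$ is a positive constant plus a nonnegative $C_c^\infty$ function, $u_0\in C^\infty_{c,\sigma}$, and $\nabla d_0\in\bigcap_kH^k$. By the usual linear regularity bootstrap, $\nabla\rho,u,\nabla P,\nabla d$ are then smooth in time with values in every $H^k$, on the maximal interval $[0,T^*)$. We assume $\rho_0\le\rho^*$ and $E_0\le E^*$. Then $\rho\le\rho^*$ and $E'=-D$.

The first estimate follows Hoff's material-derivative method [10]. The pressure is treated by compensated compactness, as in [6, 8, 21].

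**Proposition 3.1.** If $T\le T^*$ and $\int_0^TA\le L$, then $N_{0,T}\le C(\rho^*,E^*,L)$. The quantity in (1.4), taken over $(0,T)$, is at most $C(\rho^*,E^*,L,A(0))$. In particular, $T^*<\infty$ implies $\int_0^{T^*}A=\infty$.

*Proof.* Let $w=|\nabla u|+|\nabla^2d|$ and $\beta=\|\sqrt\rho\dot u\|^2+\|\nabla\tau\|^2$. Note that $A\le Q$, $|\tau|\le|\Delta d|$, and $|M|\le|\nabla d|^2=-d\cdot\Delta d\le|\Delta d|$. The Gagliardo–Nirenberg inequalities give
$$
\|w\|_p^p\le C_pAQ^{p-2}\quad(2\le p<\infty),\qquad \|\nabla d\|_\infty^2\le C\|\nabla d\|\|\nabla^3d\|\le CQ. \tag{3.1}
$$
We have $|\operatorname{div}M|+|\nabla\Delta d-\nabla\tau|\le Cw^{3/2}$ and $\|\nabla^2u\|^2+\|\nabla P\|^2=\|\rho\dot u+\operatorname{div}M\|^2$. Hence $Q^2\le C(A^2+\beta+AQ)$ and $\beta\le CQ^2$. So $Q^2$ is comparable to $A^2+\beta$.

The gradient part of $\dot u$ is $b=\mathcal R\operatorname{div}\dot u=-\mathcal RJ(u,u)$. Put $Z^2=\|\nabla\dot u\|^2+\|\Delta\tau\|^2$. By (2.2), (2.3) and (3.1),
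$$
\|b\|\le CA,\qquad\|\nabla b\|\le CQ^{3/2},\qquad \|\dot b\|\le C(A^{1/2}Z+\|w\|_4\|b\|_4)\le C(Q^{1/2}Z+Q^2). \tag{3.2}
$$
From $D_t\nabla f=\nabla\dot f-\nabla f\nabla u$ we obtain
$$
|\dot M|+|D_t\Delta d-\Delta\tau|\le C\big(w^2+|\nabla d|(|\nabla\tau|+|\nabla^2u|)\big). \tag{3.3}
$$

*First estimate.* Multiplying the momentum equation by $\dot u$ gives
$$
\|\sqrt\rho\dot u\|^2+\frac d{dt}\int\big(\tfrac12|\nabla u|^2-M:\nabla u\big)=-\int\big(\dot M:\nabla u+S:(\nabla u)^2+\nabla P\cdot b\big).
$$
Also,
$$
\frac d{dt}\|\Delta d\|^2=-2\int\nabla\tau:\nabla\Delta d+2\int\Delta d\cdot(D_t\Delta d-\Delta\tau).
$$
Since $|M|\le|\Delta d|$, the functional $\tilde A=\int(\frac12|\nabla u|^2-M:\nabla u+|\Delta d|^2)$ is comparable to $A$. Adding the two identities, we get
$$
\tilde A'+\beta\le C\big(\|w\|_3^3+Q\|w\|_3^{3/2}+AQ\big)\le CA^{1/2}Q^{3/2}.
$$
Therefore $\tilde A'+cQ^2\le CA\tilde A$. Gronwall's lemma, with and without the weight $t$, gives
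$$
\sup tA+\int_0^TtQ^2\le C,\qquad \sup A+\int_0^TQ^2\le CA(0). \tag{3.4}
$$

*Second estimate.* Since $D_t\operatorname{div}S=\operatorname{div}(\dot S-S\nabla u^T)$, applying $D_t$ to the equations gives
$$
\rho\ddot u+\nabla\dot P=\Delta\dot u+\operatorname{div}R_1+\nabla u^T\nabla P,\qquad\dot\tau=\Delta\tau+R_2 .
$$
Both remainders are bounded by the right side of (3.3), so $\|R_i\|\le CQ^{3/2}$.

Test the first equation with the divergence-free field $\varphi=\dot u-b$. Since $\operatorname{div}(\nabla u\,\varphi)=-J(u,\varphi)$, (2.2) gives
$$
\Big|\int\nabla u^T\nabla P\cdot\varphi\Big|\le CQA^{1/2}\|\nabla\varphi\|.
$$
Test the second equation with $-\Delta\tau$. The commutator term is at most $C\int w|\nabla\tau|^2\le CA^{1/2}QZ$. For $\tilde\beta=\frac12\beta-\int\rho\dot u\cdot b$, we conclude from (3.2) that
$$
\tilde\beta'+Z^2\le C\big(Q\|\dot b\|+Q^{3/2}Z+Q^3\big),\qquad\text{hence}\qquad\tilde\beta'+\tfrac12Z^2\le CQ^3. \tag{3.5}
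$$
Moreover $cQ^2-CA^2\le\tilde\beta\le CQ^2$.

Multiply (3.5) by $t^2$ and use (3.4). For $T'<T$ and $Y=\sup_{t\le T'}tQ$, this gives $Y^2+\int_0^{T'}t^2Z^2\le C+CY$, which bounds $N_{0,T}$. Multiplying (3.5) by $t$ instead, and using $\int tQ^3\le Y\int Q^2$, bounds the quantity in (1.4).

Finally, since $\inf\rho>0$, bounds on $E$ and $Q$ control $\|(u,\nabla d)\|_{H^2}$. This gives the continuation criterion. ∎

The next two lemmas rest on a scalar inequality for $v=|\nabla d|$. Since
$$
\tfrac12(D_t-\Delta)v^2=-|\nabla^2d|^2+v^4-M:\nabla u,
$$
we have, in distributions and classically where $v>0$,
$$
\dot v-\Delta v\le(|\nabla u|+v^2)v. \tag{3.6}
$$
The following lemma replaces Struwe's local energy inequality. It involves neither the pressure nor the undifferentiated velocity.

**Lemma 3.2.** There is $\eta=\eta(E^*)>0$ such that, if $k>0$ and $\|(|\nabla d_0|-k)_+\|^2\le\eta$, then $T^*>\eta/k^2$ and $\int_0^{\eta/k^2}A\le C(E^*)$.

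*Proof.* Let $z=(v-k)_+$ and $y=\|z\|^2$. Multiplying (3.6) by $z$ gives
$$
\tfrac12y'+\|\nabla z\|^2\le\|\nabla u\|\big(\|z\|_4^2+k\|z\|\big)+4\|z\|_4^4+4k^3\!\int z .
$$
We have $k\int z\le\|v\|^2\le2E^*$ and $\|z\|_4^4\le Cy\|\nabla z\|^2$. Hence, with an absolute constant $C_0$,
$$
y'+\|\nabla z\|^2\le C_0y\|\nabla z\|^2+C_0\|\nabla u\|^2y+C_0(1+E^*)k^2 .
$$
As long as $C_0y\le\frac12$ and $t\le\eta/k^2$, Gronwall's lemma yields
$$
y+\tfrac12\int_0^t\|\nabla z\|^2\le\eta\big(1+C_0(1+E^*)\big)e^{C_0E^*}.
$$
Choose $\eta$ so that the right side equals $1/(4C_0)$. By continuity, the bound holds up to $\min(T^*,\eta/k^2)$. Since $\|v\|_4^4\le8\|z\|_4^4+8k^2\|v\|^2$, the lemma follows from (2.5) and Proposition 3.1. ∎

**Lemma 3.3.** If $T<T^*$ and $\int_0^TA\le L$, then $\int_0^T\|\nabla d\|_\infty^2\le CE^*(1+L)$, with an absolute constant $C$.

*Proof.* Let $U(t,s)$ be the solution operator of $D_t-\Delta$. It is positive and contracts $L^\infty$. Since $\operatorname{div}u=0$, the drift drops out of Nash's argument [22], so
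$$
\|U(t,s)f\|_\infty\le C(t-s)^{-1}\|f\|_1
$$
with an absolute constant. Thus the sublinear map $f\mapsto\|U(\cdot,s)f\|_\infty$, with values in functions on $(s,T)$, has weak type $(1,1)$ and strong type $(\infty,\infty)$. Marcinkiewicz interpolation, used as in [7], gives
$$
\int_s^T\|U(t,s)f\|_\infty^2\,dt\le C\|f\|^2 .
$$
Note that $\big\||\nabla u|+v^2\big\|^2\le2A$. By (3.6), Duhamel's formula and Minkowski's inequality, on any $I=[a,b]\subset[0,T]$,
$$
\|v\|_{L^2(I;L^\infty)}\le C\|v(a)\|+C\Big(\int_IA\Big)^{1/2}\|v\|_{L^2(I;L^\infty)} .
$$
Split $[0,T]$ into at most $C(1+L)$ intervals on which the last term can be absorbed, and sum. ∎

## 4. Existence

### Proof of Theorem 1(a)

**Step 1: approximation.** Fix $\rho^*>\|\rho_0\|_\infty$ and $E^*>E_0$. Choose $u_0^n\in C^\infty_{c,\sigma}$ converging to $u_0$ in $L^2(\rho_0dx)$. Put
$$
\rho_0^n=\theta_{1/l}*(\rho_01_{B(0,l)})+1/l,\qquad d_0^n=\frac{\theta_{1/n}*d_0}{|\theta_{1/n}*d_0|},
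$$
where $l\ge n$ is so large that $\int|\rho_0^n-\rho_0||u_0^n|^2\le1/n$.

By Poincaré's inequality, $1-|\theta_{1/n}*d_0(x)|\le C\|\nabla d_0\|_{L^2(B(x,1/n))}$, which tends to zero uniformly in $x$. So $d_0^n$ is defined for large $n$, and $\nabla d_0^n\to\nabla d_0$ in $L^2$. The approximate states converge weakly to the initial state, and their energies tend to $E_0$.

Let $(\rho^n,u^n,d^n)$ be the corresponding smooth solutions, with lifespans $T_n^*$. Pass to a subsequence along which $\int_0^{\min(T,T_n^*)}A^n$ converges in $[0,\infty]$ for every rational $T>0$. Let $T_1$ be the supremum of those $T$ for which the limit is finite.

For large $k$ we have $\|(|\nabla d_0|-k)_+\|^2<\eta$, so Lemma 3.2 gives $T_1\ge\eta/k^2>0$. For each $b<T_1$, Proposition 3.1 shows that $T_n^*>b$ and that $N^n_{0,b}$ is bounded, for large $n$.

**Step 2: the limit.** By (2.4) and the energy identity, the pairings in (1.2) are $\frac12$-Hölder in time, uniformly in $n$, on bounded parts of $[0,T_n^*)$.

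On compact subsets of $(0,T_1)\times\mathbb R^2$, the bound on $N^n$ and (2.4) control $u^n$ and $\nabla d^n$ in $L^\infty H^2$, and $\dot u^n$ in $L^2H^1$. Hence they control $\partial_tu^n$ and $\partial_td^n$ in $L^2$ there. By the Aubin–Lions and Arzelà–Ascoli theorems, along a subsequence, $u^n$, $d^n$ and $\nabla d^n$ converge locally uniformly in $(0,T_1)\times\mathbb R^2$, and $\rho^n(t)$ converges weak-$*$ for every $t<T_1$.

The limit consists of states, by Lemma 2.1(i) and the local mass bound. It satisfies (1.2) between positive times, and then from time $0$ by the uniform Hölder bound.

Writing $\rho^n\dot u^n=\partial_t(\rho^nu^n)+\operatorname{div}(\rho^nu^n\otimes u^n)$ shows that $\rho^n\dot u^n\to\rho\dot u$ in distributions. Since $(\rho,q)\mapsto|q|^2/\rho$ is convex, the bounds on $\sqrt\rho\dot u$ pass to the limit. All other bounds pass by weak lower semicontinuity. Thus the limit is regular on $[0,b]$ for $b<T_1$, and $E(t)+\int_0^tD\le E_0$. Together with lower semicontinuity, this makes $E$ right-continuous at $0$.

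For later use we record that, by Lemma 3.2 and Proposition 3.1,
$$
\|(|\nabla d_0|-k)_+\|^2<\eta(E^*)\quad\Longrightarrow\quad T_1\ge\eta/k^2\ \text{ and }\ N_{0,\eta/k^2}\le C(\rho^*,E^*). \tag{4.1}
$$

**Step 3: loss of energy.** Suppose $T_1<\infty$. The pairings have limits as $t\uparrow T_1$. These define $\rho(T_1)\not\equiv0$, $d(T_1)$, and a functional on $C^\infty_{c,\sigma}$ bounded by $C\|\sqrt{\rho(T_1)}\varphi\|$. The Riesz representative of this functional is $u(T_1)\in\mathcal H_{\rho(T_1)}$.

For rational $s<T_1<s'$, the integral of $A^n$ over $(s,\min(s',T_n^*))$ tends to infinity, while that of $1+D^n$ stays bounded. By (2.5), along a subsequence there are times $t_n\to T_1$ with
$$
\frac{\|\nabla d^n(t_n)\|_4^4}{1+\|\tau^n(t_n)\|^2}\to\infty .
$$
Lemma 2.2(i) gives a nonconstant harmonic map $\omega$, at points $x_n$ and scales $r_n\to0$.

By the uniform Hölder bound, the approximate states at time $t_n$ converge weakly to the state at $T_1$. Setting $\nabla d^n(t_n)$ equal to zero on $B(x_n,Rr_n)$ does not change its weak limit. Therefore
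$$
E(T_1)+\tfrac12\int_{B(0,R)}|\nabla\omega|^2\le\liminf E^n(t_n)\le E_0-\int_0^{T_1}D .
$$
Letting $R\to\infty$ gives $E(T_1)+\int_0^{T_1}D+4\pi\le E_0$.

Now restart the construction from the state at $T_1$. After at most $E_0/4\pi$ restarts the solution is global, and (1.3) follows by addition. ∎

### Proof of Theorem 2

It suffices to show that the approximate solutions satisfy $\int_0^{T_n^*}A^n\le L(E^*)$. Then $T_n^*=T_1=\infty$, and Proposition 3.1 bounds $N_{0,\infty}$. We drop the index $n$.

In case 2 the degree is zero initially, for large $n$. It stays zero because it is a continuous integer. The bound follows from Lemma 2.2(ii) and (2.5).

In case 1 we have $d_3\ge-2\delta$ initially, for large $n$. On any interval $[0,T]$ on which $d_3\ge-\frac12$, Lemma 2.2(ii) gives $\int_0^TA\le L(E^*)$. Lemma 3.3 then gives $\int_0^T\|\nabla d\|_\infty^2\le\Lambda(E^*)$. The maximum principle for $\dot d_3-\Delta d_3=|\nabla d|^2d_3$ yields
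$$
d_3\ge-2\delta e^{\Lambda}\quad\text{on }[0,T].
$$
Take $\delta=e^{-\Lambda}/8$, so that $d_3\ge-\frac14$ on $[0,T]$. Since $\inf_xd_3$ is continuous in time, the bounds hold on all of $[0,T^*)$.

For (1.4), choose $u_0^n$ by Lemma 2.1(ii). Then $A^n(0)$ is bounded, and Proposition 3.1 applies. ∎

## 5. Uniqueness

In this section constants may depend on the bounds of the given solutions on a fixed initial interval. They do not grow when $T$ is decreased.

### 5.1 The flow of a regular solution

The following estimate adapts one from [8].

**Lemma 5.1.** For a solution regular on $[0,T]$, put $P^\flat=\theta_{\sqrt t}*P$ and
$$
\lambda=\|\nabla u\|_\infty+\|\nabla d\|_\infty^2+\|\nabla P\|+\|P-P^\flat\|_\infty+t^{-1/2}\|\nabla u\|+t^{1/2}\|\nabla\dot u\| .
$$
Then $\int_0^Tt\lambda^2dt<\infty$.

*Proof.* We have $\Delta u-\nabla P=f$, where $f=\rho\dot u+\operatorname{div}M\in L^2$. Each component $g$ of $(\nabla u,P)$ therefore satisfies
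$$
g-\theta_r*g=(\mathcal K-\theta_r*\mathcal K)*f,
$$
where $\mathcal K$ is homogeneous of degree $-1$ and smooth away from $0$. As $\theta_r$ is radial, Taylor's formula gives $|\mathcal K-\theta_r*\mathcal K|\le C|x|^{-1}(1+|x|/r)^{-2}$. Summing over a lattice of balls, we get
$$
\|g-\theta_r*g\|_\infty\le C\sup_x\int_{B(x,r)}\frac{|f(y)|}{|x-y|}\,dy .
$$
Let $c$ be the mean of $\dot u$ on $B=B(x,r)$. Then
$$
\int_B\frac{|\dot u-c|}{|x-y|}\le Cr\|\nabla\dot u\|,\qquad |c|\int_B\frac{\rho}{|x-y|}\le C|c|\Big(\int_B\rho\Big)^{1/2}\le C\|\sqrt\rho\dot u\|+Cr\|\nabla\dot u\| .
$$
By (3.1), $\operatorname{div}M$ contributes at most $Cr^{1/2}\|w\|_6^{3/2}\le C(r^2A)^{1/4}Q$. Also $\|\theta_r*\nabla u\|_\infty\le Cr^{-1}A^{1/2}$.

Take $r=\sqrt t$ and use $tA\le C$ and (3.1). This gives $\lambda\le C(Q+t^{-1/2}A^{1/2}+t^{1/2}\|\nabla\dot u\|)$. ∎

By the Cauchy–Schwarz inequality, as in [9], for every $\kappa>0$,
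$$
\exp\int_s^t\lambda\le\exp\big(C\sqrt{\log(t/s)}\big)\le C_\kappa(t/s)^\kappa,\qquad 0<s<t\le T. \tag{5.1}
$$

**Lemma 5.2.** Let a solution be regular on $[0,T]$, with $E$ right-continuous at $0$. There are measure-preserving homeomorphisms $X_t$ such that $\partial_tX_t=u\circ X_t$, $\det\nabla X_t=1$, and
$$
\rho(t)\circ X_t=\rho_0,\qquad \|\nabla X_t^{\pm1}-I\|_p\le C_pt^{1/p}\quad(2\le p<\infty).
$$
As $t\to0$, we have $X_t^{\pm1}\to\mathrm{id}$ locally uniformly, and
$$
\|\sqrt{\rho_0}(u(t)\circ X_t-u_0)\|\to0,\qquad\|d(t)\circ X_t-d_0\|=o(t^{1/2}). \tag{5.2}
$$

*Proof.* Interpolation gives $\|\nabla u\|_p\le t^{1/p}\lambda$, which is integrable on $(0,T)$. By Morrey's inequality and (2.4), $|u|\le\gamma(t)(1+|x|)$ with $\gamma\in L^1(0,T)$. By (3.1), $\gamma$ can be taken locally bounded for $t>0$.

For $s,t>0$, the flow $X_{t,s}$ from time $s$ to time $t$ is bi-Lipschitz and measure-preserving. For $s<t$, Gronwall's lemma and (5.1) with $\kappa<1/p$ give
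$$
\|\nabla X_{t,s}-I\|_p\le C_\kappa\int_0^t(t/\sigma)^\kappa\sigma^{1/p}\lambda(\sigma)\,d\sigma\le C_pt^{1/p}.
$$
The inverse map obeys the same bound, because its gradient, composed with $X_{t,s}$, is the adjugate of $\nabla X_{t,s}$. Moreover $|X_{t,s}^{\pm1}(x)-x|\le C(1+|x|)\int_0^t\gamma$.

Thus, along a sequence $s\to0$, the maps $X_{T,s}^{\pm1}$ converge locally uniformly to mutually inverse maps $X_T^{\pm1}$. Set $X_t=X_{t,T}\circ X_T$. The bounds, the preservation of measure and the determinant pass to the limit. The function $\rho(t)\circ X_t$ is independent of $t>0$, and weak continuity identifies it with $\rho_0$.

Both parts of $E$ are lower semicontinuous and their sum is right-continuous at $0$. So each part is right-continuous at $0$. For $\varphi\in C^\infty_{c,\sigma}$ it follows that
$$
\|\sqrt{\rho_0}(u-\varphi)\circ X_t\|=\|\sqrt\rho(u-\varphi)\|\to\|\sqrt{\rho_0}(u_0-\varphi)\| .
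$$
Since $\varphi\circ X_t\to\varphi$ in $L^2$ and $u_0\in\mathcal H_{\rho_0}$, the first limit in (5.2) follows.

Finally, $d(t)\circ X_t\to d_0$ in $L^2_{\rm loc}$. Hence $d(t)\circ X_t-d_0=\int_0^t\tau(s)\circ X_s\,ds$, and $\tau\in L^2L^2$ gives the second limit. ∎

The Sobolev chain rule holds for these maps, their inverses and their compositions. This follows by approximating the outer function, since the maps preserve measure and belong to every $W^{1,p}_{\rm loc}$, $p<\infty$.

**Lemma 5.3.** Assume (F). At almost every time at which a solution is strong,
$$
\int\rho\dot u\cdot\varphi+\int S:\nabla\varphi=\langle P,\operatorname{div}\varphi\rangle \tag{5.3}
$$
whenever $\sqrt\rho\varphi,\nabla\varphi\in L^2$ and $\operatorname{div}\varphi=J(f,g)$ with $\nabla f,\nabla g\in L^2$. Where the solution is strong, $E$ is locally absolutely continuous and $E'=-D$.

*Proof.* The field $\mathcal R\operatorname{div}\varphi$ lies in $H^1$, so it is an admissible test function. The remainder $\varphi-\mathcal R\operatorname{div}\varphi$ is admissible by Lemma 2.1(ii). This proves (5.3).

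Differentiating along the flow, which is locally Lipschitz by Lemma 5.1, gives
$$
E'=\int\rho\dot u\cdot u+\int\nabla d:(\nabla\tau-\nabla d\nabla u).
$$
By (5.3) with $\varphi=u$, this equals $-D$. ∎

### 5.2 Comparison of two solutions

**Proposition 5.4.** Assume (F). Suppose two solutions have the same initial state, are regular on an initial interval, and have energy right-continuous at $0$. Then they coincide for a short time.

*Proof.* Mark the second solution by bars, and let $\lambda$ be the sum of the two functions from Lemma 5.1. Given $\varepsilon\in(0,1)$, choose $T$ with
$$
\int_0^Tt\lambda^2dt\le\varepsilon^2,\qquad T\|\nabla\bar u(T)\|^2\le\varepsilon. \tag{5.4}
$$
Since $\|\nabla\bar u\|^2$ is integrable, such $T$ form a set of positive measure. We may therefore avoid any null set of times.

**Step 1: the relative deformation.** Put
$$
\Phi=X_t\circ\bar X_t^{-1},\qquad \xi=\Phi-\mathrm{id},\qquad \Xi=\nabla\xi,\qquad h(t)=\|\Xi\|.
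$$
Then $\rho\circ\Phi=\bar\rho$. Lemma 5.2 and Hölder's inequality give $\|\Xi\|_p\le C_pt^{1/p}$ for $2\le p<\infty$. Since $\det\nabla\Phi=1$,
$$
(\nabla\Phi)^{-1}=I+\Xi^\sharp,\quad\text{where}\quad\Xi^\sharp=(\operatorname{tr}\Xi)I-\Xi,\quad|\Xi^\sharp|=|\Xi| .
$$
Consequently, for a vector field $f$,
$$
\nabla(f\circ\Phi^{-1})\circ\Phi=\nabla f+\nabla f\,\Xi^\sharp,\qquad\operatorname{div}(f\circ\Phi^{-1})\circ\Phi=\operatorname{div}f+J(f,\xi). \tag{5.5}
$$

Set $G=(\nabla u)\circ\Phi$ and $K=(\nabla d)\circ\Phi$, and define the differences
$$
W=u\circ\Phi-\bar u,\qquad e=d\circ\Phi-\bar d,\qquad\Gamma=G-\nabla\bar u,\qquad\Theta=K-\nabla\bar d .
$$
With $\bar D_t=\partial_t+\bar u\cdot\nabla$, we have $\bar D_t(f\circ\Phi)=(D_tf)\circ\Phi$, and
$$
\bar D_t\xi=W,\qquad\nabla W=\Gamma+G\Xi,\qquad\nabla e=\Theta+K\Xi,\qquad\bar D_t\Xi=\Gamma+G\Xi-\Xi\nabla\bar u. \tag{5.6}
$$
We shall show that the finite quantities
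$$
\mathcal G=\int_0^T\|\Gamma\|^2dt,\qquad\mathcal Y=\sup_{0<t\le T}\|\sqrt{\bar\rho}W\|^2
$$
both vanish.

By (5.6), $h'\le\|\Gamma\|+\lambda h$. Integrate from $s$ to $t$, use (5.1) with $\kappa=\frac14$, and let $s\to0$. The initial term disappears because $h(s)\le Cs^{1/2}$. Hence
$$
h(t)\le C\int_0^t(t/s)^{1/4}\|\Gamma(s)\|\,ds .
$$
The Cauchy–Schwarz and Hardy inequalities, together with (5.4), now give
$$
h(t)^2\le Ct\int_0^t\|\Gamma\|^2,\qquad\int_0^T\frac{h^2}{t^2}\le C\mathcal G,\qquad\int_0^T\lambda^2h^2\le C\varepsilon^2\mathcal G. \tag{5.7}
$$
In particular $\int_0^T\lambda h^2/t\le C\varepsilon\mathcal G$.

**Step 2: the directors.** We have $e\in L^2$ and $\nabla e\in L^2\cap L^4$, so $e\circ\Phi^{-1}\in H^1$. Test the two director equations with $e\circ\Phi^{-1}$ and $e$ respectively, and subtract. Using (5.5) and $(d\circ\Phi)\cdot e=-\bar d\cdot e=\frac12|e|^2$, we get
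$$
\frac12\frac d{dt}\|e\|^2=-\int\Theta:\nabla e-\int K:(\nabla e\,\Xi^\sharp)+\frac12\int(|K|^2+|\nabla\bar d|^2)|e|^2 .
$$
As $|K|^2+|\nabla\bar d|^2\le\lambda$, (5.6) and Young's inequality give
$$
\frac d{dt}\|e\|^2+\|\Theta\|^2\le C\lambda(h^2+\|e\|^2).
$$
Divide by $t$ and use $C\lambda/t\le t^{-2}+C'\lambda^2$ in the last term. This gives
$$
\frac d{dt}\frac{\|e\|^2}t+\frac{\|\Theta\|^2}t\le C\frac{\lambda h^2}t+Ct\lambda^2\,\frac{\|e\|^2}t .
$$
By (5.2), $\|e\|^2/t\to0$ as $t\to0$. Gronwall's lemma yields
$$
\sup_{0<t\le T}\frac{\|e\|^2}t+\int_0^T\frac{\|\Theta\|^2}t\le C\varepsilon\mathcal G. \tag{5.8}
$$
Regularity and (3.1) give $t(\|\nabla d\|_\infty^2+\|\nabla\bar d\|_\infty^2)\le C$. Therefore
$$
\|S\circ\Phi-\bar S-\Gamma\|\le Ct^{-1/2}\|\Theta\|. \tag{5.9}
$$

**Step 3: the corrector.** Let $b=\mathcal RJ(\bar u,\xi)$. For a.e. $t$, (2.2) gives $\nabla b\in L^4$ and
$$
\|b\|\le C\|\nabla\bar u\|h,\qquad\|\nabla b\|\le C\lambda h. \tag{5.10}
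$$
By (2.3) and (5.6),
$$
\|\bar D_tb\|\le C\,t\|\nabla\bar D_t\bar u\|\,\frac ht+C\|\nabla\bar u\|\big(\|\Gamma\|+\lambda h\big).
$$
Both $t\|\nabla\bar D_t\bar u\|$ and $\|\nabla\bar u\|$ are at most $t^{1/2}\lambda$. Hence (5.4) and (5.7) give
$$
\int_0^T\|\bar D_tb\|\,dt\le C\varepsilon\mathcal G^{1/2}. \tag{5.11}
$$

Set $\bar\varphi=W+b$ and $\varphi=\bar\varphi\circ\Phi^{-1}$. Applying (5.5) to $f=u\circ\Phi=\bar u+W$ gives
$$
\operatorname{div}W+J(\bar u,\xi)+J(W,\xi)=0.
$$
Using (5.5) once more, we find
$$
\operatorname{div}\bar\varphi=-J(W,\xi),\qquad\operatorname{div}\varphi=J(b,\xi)\circ\Phi^{-1}=J(b\circ\Phi^{-1},\xi\circ\Phi^{-1}).
$$
For a.e. $t$ the matrices $\nabla W,\nabla b,\Xi$ lie in $L^2\cap L^4$, and $\|\sqrt\rho\varphi\|=\|\sqrt{\bar\rho}\bar\varphi\|<\infty$. So $\varphi$ and $\bar\varphi$ are admissible in (5.3) for the first and second solution, respectively.

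**Step 4: the momentum equations.** Subtract the two instances of (5.3) and change variables:
$$
\begin{aligned}
\int\bar\rho\,\bar D_tW\cdot\bar\varphi&+\int(S\circ\Phi-\bar S):\nabla\bar\varphi+\int(S\circ\Phi):(\nabla\bar\varphi\,\Xi^\sharp)\\
&=\langle P,J(b,\xi)\circ\Phi^{-1}\rangle+\langle\bar P,J(W,\xi)\rangle .
\end{aligned}\tag{5.12}
$$
By (2.2), the last term is at most $C\lambda h\|\nabla W\|$.

In the other pressure term, write $P=(P-P^\flat)+P^\flat$. The bounded part contributes at most $\lambda\|J(b,\xi)\|_1\le\lambda h\|\nabla b\|$. For the smooth part,
$$
\|\nabla(P^\flat\circ\Phi)\|\le\|\nabla P^\flat\|+\|\nabla P^\flat\|_\infty h\le\|\nabla P\|(1+Ct^{-1/2}h)\le C\lambda .
$$
Truncate $P^\flat$ at the levels $\pm k$, change variables by $\Phi$, apply (2.1), and let $k\to\infty$. This shows that $P^\flat$ also contributes at most $C\lambda h\|\nabla b\|$.

We have $\|S\|_\infty\le\lambda$ and $\|\nabla W-\Gamma\|+\|\nabla b\|\le C\lambda h$. With (5.9) and Young's inequality, (5.12) becomes
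$$
\frac d{dt}\int\bar\rho\big(\tfrac12|W|^2+W\cdot b\big)+\tfrac12\|\Gamma\|^2\le C\Big(\lambda^2h^2+\frac{\|\Theta\|^2}t\Big)+\int\bar\rho W\cdot\bar D_tb .
$$

**Step 5: conclusion.** As $t\to0$, we have $\|\sqrt{\bar\rho}W\|\to0$ by (5.2). By (5.7) and (5.10), $\|b\|^2\le Ct\|\nabla\bar u\|^2\mathcal G$, which is bounded. So there is no initial term when we integrate the last inequality. Using (5.7), (5.8) and (5.11), we obtain
$$
\tfrac14\|\sqrt{\bar\rho}W(t)\|^2+\tfrac12\int_0^t\|\Gamma\|^2\le Ct\|\nabla\bar u(t)\|^2\,\mathcal G+C\varepsilon(\mathcal G+\mathcal Y).
$$
Since $t\|\nabla\bar u\|^2\le C$, taking the supremum gives $\mathcal Y\le C\mathcal G$ for small $\varepsilon$. Taking $t=T$ and using (5.4) then gives $\mathcal G\le C\varepsilon\mathcal G$. Hence $\mathcal G=\mathcal Y=0$ for small $\varepsilon$.

It follows that $\Xi=0$, $e=0$, $\nabla W=0$ and $\bar\rho W=0$. As $\bar\rho\not\equiv0$, we get $W=0$ everywhere, including in the vacuum. Thus $X_t-\bar X_t$ is independent of $t$, and it tends to zero as $t\to0$. So $\Phi=\mathrm{id}$ and the solutions coincide. ∎

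By weak continuity and Lemma 5.3, the proposition can be reapplied at any time at which both solutions are strong. Under its hypotheses, the solutions therefore agree for as long as both remain strong.

### 5.3 Proof of Theorem 1(b)

We first show that, for each $a\ge0$, every Struwe solution is regular on some interval $[a,a+T]$. This is clear if $a\notin\Sigma$.

Let $a\in\Sigma$, and fix $E^*>\sup E$ and $\rho^*>\sup\rho$. Right-continuity of $E$ implies $\nabla d(s)\to\nabla d(a)$ in $L^2$ as $s\downarrow a$. Hence there is a single $k$ such that $\|(|\nabla d(s)|-k)_+\|^2<\eta(E^*)$ for all $s>a$ close to $a$.

Choose $T<\eta/k^2$ such that $(a,a+T]$ does not meet $\Sigma$. The given solution is regular on $[s,a+T]$. By Proposition 5.4, it agrees there with the solution constructed in Section 4 from its state at time $s$. So (4.1) gives $N_{s,a+T}\le C(\rho^*,E^*)$. Letting $s\downarrow a$ gives $N_{a,a+T}<\infty$.

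Now take two Struwe solutions with the same initial state, and let $a$ be the supremum of the times up to which they agree. Suppose $a<\infty$. By weak continuity their states at time $a$ agree, since an element of $\mathcal H_{\rho(a)}$ is determined by its pairings with $C^\infty_{c,\sigma}$. Both solutions are regular on some $[a,a+T]$, both energies are right-continuous at $a$, and $\rho(a)$ satisfies (F). Proposition 5.4 extends the agreement beyond $a$, a contradiction.

The energy identity follows from Lemma 5.3 and right-continuity at $T_j$. The size of the drops then follows from (1.3). ∎

**Remark.** The uniqueness proof is local in time. For data as regular as in [15, Theorem 1.1], the local strong solution of [15] therefore agrees with ours. Under either condition of Theorem 2, the bound on $Q$ continues it for all time. So that theorem holds in its original solution class with $d_{0,3}\ge\varepsilon_0$ replaced by either condition.
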